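# A SHORT PROOF OF THE LOSS OF BOUNDARY CONDITIONS FOR THE DIFFUSIVE HAMILTON–JACOBI EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porretta and Souplet proved that the viscosity solution of the Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$, $p>2$, can lose its boundary values on the whole boundary or on an almost prescribed part of it, and that it can also keep them in spite of gradient blowup. We derive all five of their theorems from one Harnack-type inequality, which holds up to the boundary of a ball and is proved by comparison with an explicit moving paraboloid. No eigenfunction argument, Bernstein estimate, blowup profile or smoothness after the blowup time is needed. The proof also shows that the boundary values are lost everywhere, at a common time, as soon as $\|u_0\|_\infty$ is large.

**Keywords:** diffusive Hamilton–Jacobi equation, viscosity solution, loss of boundary conditions, Harnack inequality.

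## 1. Introduction

Let $p>2$ and let $\Omega\subset\mathbb R^n$ be a bounded domain of class $C^{2+\alpha}$. This note concerns the problem
$$
\begin{cases}
u_t-\Delta u=|\nabla u|^p, & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\tag{1.1}
$$
with data in
$$X=\{v\in C^1(\overline\Omega):\ v\ge0,\ v=0\text{ on }\partial\Omega\},$$
which carries the $C^1$ topology.

There is a **classical solution** on a maximal interval $[0,T^*)$, $T^*=T^*(u_0)$, and its gradient blows up if $T^*<\infty$ (see [9, 17]). Barles and Da Lio [3] showed that it extends to a unique **global viscosity solution** $u\in C(\overline\Omega\times[0,\infty))$. For this extension the Dirichlet condition holds only in a relaxed sense, which allows $u$ to become positive on $\partial\Omega$.

That this **loss of boundary conditions** really occurs was proved by Porretta and Souplet [13] and, independently, by Quaas and Rodríguez [16]. Both proofs adapt the eigenfunction method of [1, 18], so both have to integrate by parts a solution which is singular at the boundary. In [13] this takes interior regularity, a bound on $u_t$, the Bernstein estimate of [19] and a uniform Poincaré inequality. In [16], which treats fully nonlinear equations, it takes inf-sup convolutions and a weighted Poincaré inequality. The method gives loss at some boundary point. Prescribed points are then reached in [13] through a radial auxiliary problem.

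Our purpose is to replace these steps by a direct argument. We place a paraboloid under the graph of $u$ and move its vertex to a chosen boundary point while its width shrinks to zero. The height lost on the way is an explicit integral, which can be made finite because $p>2$.

Throughout, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$$q=\frac p{p-1},\qquad \beta=\frac{p-2}{p-1},\qquad\text{so that}\quad q=2-\beta=(1-\beta)p .$$

## 2. Main results

Everything rests on the following inequality. Supersolutions are meant in the viscosity sense (see Section 3), and no boundary condition is imposed on them.

**Theorem A.** *There are constants $\kappa,K>0$, depending only on $n$ and $p$, with the following property. Let $B$ be an open ball of radius $\rho$. Let $z\ge0$ be continuous on $\overline B\times[t,t+\kappa\rho^2]$ and a supersolution of $z_t-\Delta z=|\nabla z|^p$ in the interior of this cylinder. Then*
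$$
\min_{\overline B}z(\cdot,t+\kappa\rho^2)\ \ge\ \frac12\max_{\overline B}z(\cdot,t)-K\rho^\beta .
\tag{2.1}
$$

Since the minimum is taken over the closed ball, we can apply (2.1) in balls tangent to $\partial\Omega$. Let $\nu$ be the outer unit normal, and fix $\rho_0>0$ such that
$$B_\rho(x_0-\rho\nu(x_0))\subset\Omega\qquad\text{for all }x_0\in\partial\Omega,\ 0<\rho\le\rho_0 .$$
As in [13], put
$$\mathcal L(u_0)=\{x_0\in\partial\Omega:\ u(x_0,t)>0\text{ for some }t>0\}.$$

Each of Theorems 1–5 below contains the theorem with the same number in [13]. The first gives loss **on the whole boundary at a common time**.

**Theorem 1.** *Let $0<\rho\le\rho_0$ and $c_0>0$. If $u_0\in X$ satisfies $u_0\ge2(c_0+K\rho^\beta)$ on $\{x\in\Omega:\delta(x)=\rho\}$, then*
$$u(x,\kappa\rho^2)\ge c_0\qquad\text{for all }x\in\partial\Omega,$$
*so that $\mathcal L(u_0)=\partial\Omega$. Such data exist, and the conclusion also holds for every $v_0\in X$ with $v_0\ge u_0$.*

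Gradient blowup alone does not force any loss.

**Theorem 2.** *For every $\phi\in X$, $\phi\not\equiv0$, there is $\lambda^*>0$ such that $T^*(\lambda^*\phi)<\infty$ and $\mathcal L(\lambda^*\phi)=\emptyset$.*

Data of this kind separate global classical existence from loss of boundary conditions.

**Theorem 3.** *Let $n\ge1$ and let $u_0\in X$ satisfy $T^*(u_0)<\infty$ and $\mathcal L(u_0)=\emptyset$. Let $v_0\in X$, $v_0\not\equiv u_0$.*

*(i) If $v_0\ge u_0$, then $\mathcal L(v_0)\ne\emptyset$.*

*(ii) If $v_0\le u_0$, then $T^*(v_0)=\infty$.*

For loss everywhere, it is in fact enough that $u_0$ be large **at one point**.

**Theorem 4.** *There are $t_0,c,C>0$, depending only on $\Omega$ and $p$, such that for all $u_0\in X$,*
$$u(x,t_0)\ge c\|u_0\|_\infty-C,\qquad x\in\overline\Omega .$$
*In particular, $\mathcal L(u_0)=\partial\Omega$ whenever $\|u_0\|_\infty>C/c$.*

Finally, the set $\mathcal L(u_0)$ can be prescribed up to an arbitrarily small error.

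**Theorem 5.** *Let $\omega\subset\mathbb R^n$ be open, $\varepsilon>0$ and $\omega_\varepsilon=\omega+B_\varepsilon(0)$. There are $u_0\in X$ and $t_0,c_0>0$ such that*
$$\omega\cap\partial\Omega\subset\mathcal L(u_0)\subset\omega_\varepsilon\cap\partial\Omega
\qquad\text{and}\qquad u(\cdot,t_0)\ge c_0\ \text{ on }\omega\cap\partial\Omega .$$

**Remark 2.1.** Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$, with $\int_\Omega\varphi_1=1$. Theorem 4 of [13] says that $\mathcal L(u_0)$ is $\varepsilon$-dense in $\partial\Omega$ if $\int_\Omega u_0\varphi_1\ge M(\Omega,p,\varepsilon)$. Since $\int_\Omega u_0\varphi_1\le\|u_0\|_\infty$, Theorem 4 above has a weaker hypothesis and a stronger conclusion.

**Remark 2.2.** In [13], Theorem 2 relies on the eventual regularity and decay of viscosity solutions [15], and Theorem 3 is proved for $n=1$ from the blowup profile of [7]. Theorem 3 in all dimensions is due to Filippucci, Pucci and Souplet [8], who obtain a more precise form of it from a Liouville theorem in a half-space. None of these results is used here.

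**Remark 2.3.** It is known that, for $p>2$, the value of a supersolution at a single point bounds it from below at later times. Cannarsa and Cardaliaguet [4] showed this with Brownian bridges, and Cardaliaguet and Silvestre [6] with an explicit barrier, on the way to interior Hölder estimates. These are the closest precedents of Theorem A. For stationary equations, estimates up to the boundary are due to Capuzzo Dolcetta, Leoni and Porretta [5]; see also [2]. Barriers carried by moving balls are classical in linear theory [10]. What we add is to let the radius vanish at a rate which carries the estimate to the lateral boundary, and to apply the result to (1.1).

**Remark 2.4.** We keep four ideas from [13]: the use of interior tangent balls, the threshold along a ray in Section 6, the use of Hopf's lemma in Section 7, and the stationary upper barrier in Section 8. The first and the last go back to Li and Souplet [11].

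Later developments, including recovery of the boundary values and repeated losses, can be found in [14, 12].

## 3. Preliminaries

Write $Pw=w_t-\Delta w-|\nabla w|^p$. A continuous function $z$ is a *supersolution* in an open set if, for every $\varphi\in C^{2,1}$, we have $P\varphi\ge0$ at each local minimum of $z-\varphi$ in that set. We use the following facts from the well-posedness theory of (1.1).

**(F1) Existence [3].** The function $u$ is continuous and nonnegative on $\overline\Omega\times[0,\infty)$, is a supersolution in $\Omega\times(0,\infty)$, and equals the classical solution for $0\le t<T^*$.

**(F2) Comparison [3].** Let $0\le t_0<T^*$ and let $z\in C(\overline\Omega\times[t_0,\infty))$ be a nonnegative supersolution in $\Omega\times(t_0,\infty)$. If $u\le z$ at $t=t_0$, then $u\le z$ on $\overline\Omega\times[t_0,\infty)$.

**(F3) Local theory [9, 17].** The classical solution belongs to $C^{2,1}(\overline\Omega\times(0,T^*))$ and $\nabla u\in C(\overline\Omega\times[0,T^*))$. If $T^*<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T^*$. The map $T^*:X\to(0,\infty]$ is lower semicontinuous.

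Theorem A uses none of these facts, and Theorems 1 and 4 use only (F1). The rest of this section is needed only from Section 6 on.

Let $u,v$ be the solutions with data $u_0,v_0$. Applying (F2) with $z=v+\|u_0-v_0\|_\infty$, and then exchanging $u$ and $v$, we get
$$\|u(t)-v(t)\|_\infty\le\|u_0-v_0\|_\infty,\qquad t\ge0. \tag{3.1}$$

Let $\psi\in C^2(\overline\Omega)$ solve $-\Delta\psi=2b$ in $\Omega$, with $\psi=0$ on $\partial\Omega$. Since $\psi$ is proportional to $b$, we can fix the constant $b>0$ so small that $|\nabla\psi|^p\le b$. Together with Hopf's lemma, this gives
$$P\psi\ge b,\qquad c\delta\le\psi\le C\delta,\qquad |\nabla\psi|^2+\psi\ge c\qquad\text{in }\Omega, \tag{3.2}$$
for some $c,C>0$. We also need a standard continuation criterion.

**Lemma 3.1.** *If $u\le C\delta$ in $\Omega\times[t_0,T^*)$ for some $C>0$ and $t_0\in[0,T^*)$, then $T^*=\infty$.*

*Proof.* Since $0\le u\le C\delta$, we have $|\nabla u|\le C$ on $\partial\Omega\times[t_0,T^*)$. Each derivative $w=\partial_{x_i}u$ solves $w_t-\Delta w=p|\nabla u|^{p-2}\nabla u\cdot\nabla w$. By the maximum principle, $\nabla u$ is bounded in $\Omega\times[t_0,T^*)$, and (F3) gives the claim. ∎

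## 4. Proof of Theorem A

The equation is invariant under translations and under the scaling $z\mapsto\rho^{-\beta}z(\rho x,\rho^2t)$. So we may assume that $B=B_1(0)$ and that the time interval is $[0,\kappa]$. Fix $x_0,x_1\in\overline B$ and set $M=z(x_0,0)\ge0$. We must prove that $z(x_1,\kappa)\ge M/2-K$.

**The moving ball.** Since $p>2$, we can fix $\sigma$ with $1/p<\sigma<1/2$. Set
$$r(t)=\Bigl(\frac{4t(\kappa-t)}{\kappa^2}\Bigr)^{\sigma},\qquad 0\le t\le\kappa .$$
The function $r^{-2}$ is integrable because $2\sigma<1$, and $|r'|^q$ is integrable because $(1-\sigma)q<1$. As $\int_0^\kappa r^{-2}dt$ is proportional to $\kappa$, we may define first $\kappa$ and then $K$ by
$$\int_0^\kappa\frac{2n}{r^2}\,dt=\frac12,\qquad K=\int_0^\kappa|2r'|^q\,dt. \tag{4.1}$$
Let $\xi=(1-r)x_0$ on $[0,\kappa/2]$ and $\xi=(1-r)x_1$ on $[\kappa/2,\kappa]$. Since $r=1$ and $r'=0$ at $t=\kappa/2$, the path $\xi$ is $C^1$ on $(0,\kappa)$. It satisfies
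$$|\xi|+r\le1,\qquad|\xi'|\le|r'| .$$
Thus the ball of centre $\xi(t)$ and radius $r(t)$ starts as the point $x_0$, stays inside $B$, and ends as the point $x_1$.

**The paraboloid.** For $0<t<\kappa$, write $y=(x-\xi(t))/r(t)$ and define
$$w(x,t)=M(1-|y|^2)-g(t),\qquad g(t)=\int_0^t\Bigl(\frac{2nM}{r^2}+|2r'|^q\Bigr)ds .$$
Then $\Delta w=-2nM/r^2$ and $w_t=-(\xi'+r'y)\cdot\nabla w-g'$. For $|y|\le1$, Young's inequality therefore gives
$$Pw\le 2|r'|\,|\nabla w|-|2r'|^q-|\nabla w|^p\le0. \tag{4.2}$$

**Comparison.** In the variables $(y,t)$, the difference $z-w$ is
$$F(y,t)=z\bigl(\xi(t)+r(t)y,\,t\bigr)-M(1-|y|^2)+g(t),$$
which is continuous on all of $\overline B\times[0,\kappa]$. We have $F(y,0)=M|y|^2\ge0$, and $F\ge0$ for $|y|=1$ since $z\ge0$.

Suppose that $F$ is negative somewhere. Then, for small $\eta>0$, the function $F+\eta/(\kappa-t)$ attains a negative minimum, necessarily at a point with $|y|<1$ and $0<t<\kappa$. At the corresponding point of $B\times(0,\kappa)$, the function $z-\bigl(w-\eta/(\kappa-t)\bigr)$ has a local minimum. Hence $Pw\ge\eta/(\kappa-t)^2>0$ there, contradicting (4.2).

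So $F\ge0$. By (4.1), the inequality $F(0,\kappa)\ge0$ reads
$$z(x_1,\kappa)\ge M-g(\kappa)=\frac M2-K. \qquad ∎$$

## 5. Proof of Theorems 1 and 4

*Proof of Theorem 1.* Let $x_0\in\partial\Omega$ and $0<\rho\le\rho_0$. By (F1), Theorem A applies to $u$ in the ball $B_\rho(x_0-\rho\nu(x_0))$, whose closure contains $x_0$. Hence, for every $u_0\in X$,
$$u(x_0,\kappa\rho^2)\ge\tfrac12\,u_0\bigl(x_0-\rho\nu(x_0)\bigr)-K\rho^\beta. \tag{5.1}$$
The centre of this ball lies on $\{\delta=\rho\}$, so under the hypothesis of the theorem the right-hand side is at least $c_0$. That hypothesis holds for a large multiple of a cutoff function equal to $1$ on $\{\delta=\rho\}$, and it passes from $u_0$ to any $v_0\ge u_0$. ∎

*Proof of Theorem 4.* Let $\mathcal B$ be the family of open balls of radius $\rho_0$ contained in $\Omega$. These balls cover $\Omega$, and their closures cover $\overline\Omega$. Since $\Omega$ is connected, any two of them are linked by a finite chain of balls of $\mathcal B$, each meeting the next. The set of centres is compact, so a finite subfamily covers it, and every ball of $\mathcal B$ meets a member of this subfamily. The chains can therefore be chosen of bounded length.

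Consequently there is $N=N(\Omega)$ such that any $x,y\in\overline\Omega$ are joined by points $x=x_0,x_1,\dots,x_N=y$ (repetitions allowed), with $x_{i-1}$ and $x_i$ in the closure of a common ball of $\mathcal B$. Applying Theorem A $N$ times, we get
$$u(y,N\kappa\rho_0^2)\ge2^{-N}u_0(x)-2K\rho_0^\beta .$$
Now take for $x$ a maximum point of $u_0$. ∎

## 6. Proof of Theorem 2

We first show that blowup cannot occur late: for every $u_0\in X$,
$$T^*(u_0)>\|u_0\|_\infty/b\quad\Longrightarrow\quad T^*(u_0)=\infty. \tag{6.1}$$
(A regularization time of this order appears in [15].) Since $P\psi\ge b$ and the function $t\mapsto(\|u_0\|_\infty-bt)_+$ is $b$-Lipschitz,
$$z=\psi+(\|u_0\|_\infty-bt)_+$$
is a nonnegative supersolution. By (F2) and (3.2), $u\le\psi\le C\delta$ for $t\ge\|u_0\|_\infty/b$. Lemma 3.1 now yields (6.1).

Consider the set
$$\Lambda=\{\lambda\ge0:\ \mathcal L(\lambda\phi)=\emptyset\}.$$
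It contains $0$, is closed by (3.1), and is bounded by Theorem 4. Let $\lambda^*=\max\Lambda$.

If $T^*(\lambda^*\phi)=\infty$, lower semicontinuity provides $\lambda\in(\lambda^*,\lambda^*+1)$ with $T^*(\lambda\phi)>(\lambda^*+1)\|\phi\|_\infty/b$. Then $T^*(\lambda\phi)=\infty$ by (6.1), so $\lambda\in\Lambda$, which is impossible. Hence $T^*(\lambda^*\phi)<\infty$, and in particular $\lambda^*>0$. ∎

## 7. Proof of Theorem 3

It suffices to prove that, for all $u_0,v_0\in X$,
$$u_0\le v_0,\quad u_0\not\equiv v_0,\quad\mathcal L(v_0)=\emptyset\quad\Longrightarrow\quad T^*(u_0)=\infty. \tag{7.1}$$
Indeed, (i) follows by contraposition, and (ii) by exchanging the roles of $u_0$ and $v_0$. Let $u,v$ be the solutions with the data in (7.1). We shall cut off a multiple of $v$ near the boundary to obtain a supersolution which lies above $u$ and below a multiple of $\delta$.

**Step 1. Two bounds.** For $x\in\Omega$, the closure of $B_{\delta(x)}(x)$ contains a point of $\partial\Omega$, where $v$ vanishes at all times. Theorem A and (3.2) give
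$$v\le2K\delta^\beta\le C\psi^\beta\qquad\text{in }\Omega\times[0,\infty). \tag{7.2}$$

Fix $0<t_0<\min(T^*(u_0),T^*(v_0))$. On $(0,t_0]$, the difference $v-u$ solves a linear heat equation with bounded drift. The strong maximum principle and Hopf's lemma give $(v-u)(\cdot,t_0)\ge c\delta$ with $c>0$. Since $v(\cdot,t_0)\le C\delta$, there are $\theta\in(0,1)$ and $L>0$ such that
$$u(\cdot,t_0)\le\theta v(\cdot,t_0)\le L\psi. \tag{7.3}$$

**Step 2. The supersolution.** Fix a smooth function $\zeta:\mathbb R\to[0,1]$ with $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on $[1,\infty)$. For $k>0$ and $0<\varepsilon<1/e$, set
$$\chi=\zeta\Bigl(\frac{\log\psi}{\log\varepsilon}\Bigr),\qquad W=k\bigl((\psi+\varepsilon)^\beta-\varepsilon^\beta\bigr),\qquad z=\theta\chi^2v+W .$$
Below, $c$ and $C$ denote positive constants independent of $k$ and $\varepsilon$. We have $\chi=0$ where $\psi\le\varepsilon$, $\chi=1$ where $\psi\ge\sqrt\varepsilon$, and
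$$|\nabla\chi|\le\frac C{|\log\varepsilon|\,\psi},\qquad|\Delta(\chi^2)|\le\frac C{|\log\varepsilon|\,\psi^2}.$$
These derivatives vanish unless $\psi\ge\varepsilon$. So (7.2) and the identities $q=2-\beta=(1-\beta)p$ give
$$E:=|\nabla\chi|^q+v|\Delta(\chi^2)|+(v|\nabla\chi|)^p\le\frac C{|\log\varepsilon|}(\psi+\varepsilon)^{-q}. \tag{7.4}$$
By (3.2), we also have
$$
\begin{aligned}
-\Delta W&=k\beta(\psi+\varepsilon)^{-q}\bigl[(1-\beta)|\nabla\psi|^2+2b(\psi+\varepsilon)\bigr]\ge ck(\psi+\varepsilon)^{-q},\\
|\nabla W|^p&\le Ck^p(\psi+\varepsilon)^{-q}.
\end{aligned}
\tag{7.5}
$$

We first compute at a point near which $v$ is $C^{2,1}$. The elementary inequality $|a+a'|^p\le\theta^{-1}|a|^p+C|a'|^p$, with $a=\theta\chi^2\nabla v$, yields
$$|\nabla z|^p\le\theta^{p-1}\chi^2|\nabla v|^p+C(v|\nabla\chi|)^p+C|\nabla W|^p .$$
On the other hand, $Pv\ge0$ implies
$$z_t-\Delta z\ge\theta\chi^2|\nabla v|^p-4\chi|\nabla v|\,|\nabla\chi|-v|\Delta(\chi^2)|-\Delta W .$$
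Since $p>2$, we have $\theta^{p-1}<\theta$ and $\chi^p\le\chi^2$. Thus, by Young's inequality,
$$4\chi|\nabla v|\,|\nabla\chi|\le(\theta-\theta^{p-1})\chi^2|\nabla v|^p+C|\nabla\chi|^q .$$
Combining these three inequalities with (7.4) and (7.5), we obtain
$$Pz\ge-\Delta W-C|\nabla W|^p-CE\ge\Bigl(ck-Ck^p-\frac C{|\log\varepsilon|}\Bigr)(\psi+\varepsilon)^{-q}. \tag{7.6}$$
Fix $k$ so small that $ck-Ck^p>0$ and, by (7.5), $PW\ge0$. Then the right-hand side of (7.6) is positive for all small $\varepsilon$.

No smoothness of $v$ is actually needed. Let $\varphi\in C^{2,1}$ touch $z$ from below at $(x_1,t_1)\in\Omega\times(0,\infty)$.

- If $\chi(x_1)>0$, then $\tilde v=(\varphi-W)/(\theta\chi^2)$ touches $v$ from below at $(x_1,t_1)$. So $\tilde v=v$ and $P\tilde v\ge0$ at this point, and the computation above, applied to $\tilde v$, gives $P\varphi\ge0$ there.
- If $\chi(x_1)=0$, then $\chi=O(|x-x_1|^2)$, because $\chi\ge0$ is $C^2$. So $\varphi-W\le O(|x-x_1|^4)$ near $(x_1,t_1)$, and $\varphi=W$ at this point. Hence $P\varphi\ge PW\ge0$ there.

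Thus $z$ is a nonnegative supersolution for all small $\varepsilon$.

**Step 3. Conclusion.** Where $\psi\ge\sqrt\varepsilon$, (7.3) gives $z(\cdot,t_0)\ge\theta v(\cdot,t_0)\ge u(\cdot,t_0)$. Where $\psi\le\sqrt\varepsilon$, the mean value theorem and (7.3) give
$$z(\cdot,t_0)\ge W\ge k\beta(2\sqrt\varepsilon)^{\beta-1}\psi\ge L\psi\ge u(\cdot,t_0),$$
provided $\varepsilon$ is small enough. Fix such an $\varepsilon$. By (F2), $u\le z$ for $t\ge t_0$.

Finally, $z$ is bounded, and $z=W\le k\beta\varepsilon^{\beta-1}\psi$ where $\psi\le\varepsilon$. So $z$ is at most a constant multiple of $\delta$, and Lemma 3.1 proves (7.1). ∎

## 8. Proof of Theorem 5

Take $h\in C^\infty(\mathbb R^n)$ with $0\le h\le1$, $h=1$ on $\omega_{\varepsilon/2}$ and $h=0$ outside $\omega_\varepsilon$. Since $P\psi\ge b>0$, we can fix $\mu>0$ so small that $P(\psi+\mu h)\ge0$ in $\Omega$. Next choose $0<\rho\le\min(\rho_0,\varepsilon/3)$ with $K\rho^\beta\le\mu/4$. Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\{x\in\Omega:\delta(x)\ge\rho\}$, and set
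$$u_0=\mu h\chi\in X .$$

By (F2), $u\le\psi+\mu h$ at all times. The right-hand side vanishes on $\partial\Omega\setminus\omega_\varepsilon$, so $\mathcal L(u_0)\subset\omega_\varepsilon\cap\partial\Omega$.

If $x_0\in\omega\cap\partial\Omega$, the point $x_0-\rho\nu(x_0)$ lies in $\omega_{\varepsilon/2}$ and at distance $\rho$ from $\partial\Omega$, so $u_0=\mu$ there. By (5.1),
$$u(x_0,\kappa\rho^2)\ge\frac\mu2-K\rho^\beta\ge\frac\mu4 .$$
This proves the theorem, with $t_0=\kappa\rho^2$ and $c_0=\mu/4$. ∎
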